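# Cyclicity of zeros without resolution of singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Brudnyi's Cyclicity Theorem for holomorphic families of functions, together with his two characterizations of the maximal multiplicity. The original proof uses resolution of singularities, the corona theorem and Cartan's lemma. Ours uses a degree count, Baire's theorem and Rouché's theorem, and it gives a larger radius.

## 1. The theorem

Let $V\subset\mathbb C^n$ be a connected open set, let $\mathbb D$ be the unit disc, and let
$$f_\lambda(z)=\sum_{k\ge0}a_k(\lambda)z^k$$
be holomorphic on $V\times\mathbb D$ and not identically zero. Fix a nonempty compact set $K$ and open sets $O_{i+1}\Subset O_i\Subset U\Subset V$ with $\bigcap_iO_i=K$. Write
$$\|g\|=\sup_U|g|,\qquad A_N(\lambda)=\max_{0\le j\le N}|a_j(\lambda)|.$$

Following [B1], we attach two numbers to $O_i$, each a priori possibly infinite.

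* For a map $\phi:\mathbb D\to O_i$ holomorphic near $\overline{\mathbb D}$, let $d(\phi)$ be the least $d\ge0$ such that $a_0\circ\phi,\dots,a_d\circ\phi$ generate the same ideal of $\mathcal O(\mathbb D)$ as all the $a_k\circ\phi$. Put $D_i=\sup_\phi d(\phi)$.
* Let $N_i$ be the least $N\ge 0$ for which there is a constant $c$ with
$$|a_k(\lambda)|\le c\,\|a_k\|\,A_N(\lambda)\qquad(k>N,\ \lambda\in O_i).\tag{1}$$

The *maximal multiplicity* is $\mu=\mu_f(K)=\lim_iD_i$. Put $P_\lambda(z)=\sum_{k\le\mu}a_k(\lambda)z^k$. For $F\in\mathcal O(\mathbb D)$, let $|F|_r=\max_{|z|\le r}|F(z)|$, and let $\mathcal N_r(F)$ be the number of zeros of $F$ in $|z|\le r$, counted with multiplicity. Thus $\mathcal N_r(0)=\infty$.

**Theorem.**

**(A)** *The number $\mu$ is finite, and $N_i=\mu$ for all large $i$.*

*Now fix any $i$ with $N_i=\mu$, and any $c\ge0$ for which (1) holds with $N=\mu$.*

**(B) (Cyclicity Theorem.)** *Suppose that $M=\sup_{k>\mu}\|a_k\|<\infty$, and let*
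$$0<r\le R_*:=\frac{2}{3\,(1+49^{\mu}cM)}.$$

1. *For every $\lambda\in O_i$, we have $\mathcal N_{r/2}(P_\lambda)\le\mathcal N_r(f_\lambda)\le\mathcal N_{3r/2}(P_\lambda)$. In particular, $\mathcal N_r(f_\lambda)\le\mu$ unless $f_\lambda\equiv0$.*
2. *For some $\lambda\in O_i$, we have $\mathcal N_r(f_\lambda)=\mu$.*

**(C)** *With no assumption on $M$,*
$$\lim_{r\to0}\ \sup_{\lambda\in O_i,\ f_\lambda\not\equiv0}\ \log\frac{|f_\lambda|_r}{|f_\lambda|_{r/e}}=\mu .$$

### Previous work

Parts (A), (C) and (B) contain Theorems 1.2, 1.3 and 1.4 of Brudnyi [B1], respectively; see also [B2] and the summary in [B3]. In [B1], part (B) has $2r$ in place of $3r/2$, and the smaller radius
$$R=\frac1{2\,(1+2^{30\mu}cM)},\qquad c=2c_{\mu_f}(K).$$
Here $c_{\mu_f}(K)$ is the limit of the best constants in (1). (If this limit is $0$, then $R=1/2$. That radius is also covered, because for large $i$ we can take $c$ so small that $R_*>1/2$.)

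The proof in [B1] uses the Bierstone–Milman form of Hironaka's theorem in all three parts. It also uses the corona theorem in (A) and Cartan's lemma in (B).

Earlier, Roytwarf and Yomdin [RY] bounded the number of small zeros by the Bautin index. Hauser, Risler and Teissier [HRT] introduced the sharper *reduced* Bautin index, defined by integral closure of ideals. At a point $x$ it equals $\mu_f(\{x\})$; see [B3, §1.1]. Gavrilov [G], following Roussarie, reduced cyclicity questions to arcs, again using desingularization.

The other known tool relevant to (A) is the arc criterion for integral dependence of Lejeune-Jalabert and Teissier [LT]. Its usual proofs rest on normalized blow-ups or on the local theory of analytic sets. It treats one function at a time, whereas (1) needs one neighbourhood and one constant for all the $a_k$.

### What is new

Apart from the better constants in (B), the contribution is the proof.

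* One degree identity, formula (2), produces the arcs we need. No blow-ups, normalization, integral closure or structure theory of analytic sets are used.
* Baire's theorem gives the uniform neighbourhood and constant in (1). No division theorem with bounds is used.
* A single extremal arc gives the lower bounds in (A), (B) and (C).
* Euclid's algorithm replaces the corona theorem, and one integral replaces Cartan's lemma.

Lemma 1 is the classical complex curve selection lemma, and proving it by projection is a standard idea. The auxiliary set in Step 1 of Lemma 2 comes from Demailly's proof of the arc criterion [D, Ch. VIII, §10]; see also [GZ, Lemmas 2.10–2.11]. Lemma 3 uses the classical device of averaging a logarithm. All three lemmas are proved in full.

Beyond basic complex analysis and Baire's theorem, we quote one fact: *the ring of holomorphic germs at a point of $\mathbb C^n$ is Noetherian* [D, Ch. II, §2]. This is the finiteness already needed to define the Bautin index.

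## 2. Finding an arc

An *arc centred at $x$* is a germ of a holomorphic map $\gamma:(\mathbb C,0)\to(\mathbb C^n,x)$, possibly constant. We write $\operatorname{ord}$ for the order of vanishing at $0$, with $\operatorname{ord}0=\infty$.

Recall Puiseux's theorem: *if $W(t,Y)$ is a monic polynomial of degree $p$ in $Y$ whose coefficients are holomorphic near $0\in\mathbb C$, then the roots of $W(t^{p!},Y)$ can be labelled as holomorphic functions of $t$ near $0$.*

To see this, factor $W$ into irreducibles over the field of meromorphic germs. Each factor has nonzero discriminant. So over a small punctured disc its roots are simple and locally holomorphic, and a loop around $0$ permutes them. After the substitution $t\mapsto t^{p!}$ they are single-valued. Being bounded, they extend across $0$.

**Lemma 1.** *Let $h=(h_1,\dots,h_l)$ and $g$ be holomorphic near $0\in\mathbb C^n$. If $0$ lies in the closure of $S=\{h=0,\ g\ne0\}$, then there is an arc $\gamma$ centred at $0$ with $h\circ\gamma\equiv0$ and $g\circ\gamma\not\equiv0$.*

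*Proof.* We work in a small ball about $0$ and use induction on $n$. Note that $h(0)=0$. If $h\equiv0$, take $\gamma(t)=tq$ with $q\in S$. This includes the case $n=0$.

Otherwise we may assume $h_1\not\equiv0$. Choose linear coordinates $(x,y)\in\mathbb C^{n-1}\times\mathbb C$ and $\varepsilon>0$ such that $y=0$ is the only zero of $h_1(0,y)$ in $|y|\le\varepsilon$. Let $p$ be its multiplicity. For small $x$, the function $h_1(x,\cdot)$ has exactly $p$ zeros $y_1(x),\dots,y_p(x)$ in this disc, none on its boundary.

For any holomorphic $H$, the power sums
$$\sum_jH(x,y_j(x))^k=\frac1{2\pi i}\oint_{|y|=\varepsilon}H^k\,\frac{\partial_yh_1}{h_1}\,dy$$
are holomorphic in $x$ and in any parameters of $H$. By Newton's identities, so is $\prod_jH(x,y_j(x))$. Hence the polynomials $\prod_j(Y-y_j(x))$ and
$$Q_x(u,v)=\prod_{j=1}^p\Big(1+u\cdot h(x,y_j(x))+v\,g(x,y_j(x))\Big),\qquad (u,v)\in\mathbb C^l\times\mathbb C,$$
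have coefficients holomorphic in $x$.

The total degree of $Q_x(u,v)$ counts the $j$ for which $(h,g)\neq0$ at $(x,y_j(x))$. The degree of $Q_x(u,0)$ counts those for which $h\ne0$. Therefore
$$\#\{j:(x,y_j(x))\in S\}=\deg Q_x(u,v)-\deg Q_x(u,0).\tag{2}$$
In particular, this number depends only on which of the finitely many coefficients of $Q_x$ vanish.

By hypothesis, (2) is positive along a sequence $x_s\to0$. Passing to a subsequence, we may assume that the same coefficients vanish at every $x_s$. Apply the induction hypothesis with these coefficients in place of $h$, and the product of the other coefficients in place of $g$. We get an arc $x(t)$ centred at $0$ such that, for small $t\ne0$, exactly the same coefficients vanish at $x(t)$. So (2) is positive at $x(t)$.

By Puiseux's theorem, after replacing $t$ by $t^{p!}$, the $p$ points $(x(t),y_j(x(t)))$ form $p$ arcs centred at $0$. For every small $t\neq0$, at least one of these points lies in $S$. Thus one of the arcs, $\gamma$, lies in $S$ for a sequence of nonzero $t\to0$. Then $g\circ\gamma\not\equiv0$, and $h\circ\gamma\equiv0$ by the identity theorem. ∎

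## 3. Proof of (A)

Call an arc $\gamma$ in $V$ *noncentral* if
$$\nu(\gamma)=\min_k\operatorname{ord}(a_k\circ\gamma)$$
is finite. In that case, let $\delta(\gamma)$ be the least $k$ attaining the minimum. Expanding $f_{\gamma(t)}(z)$ in powers of $t$ shows that, as $t\to0$,
$$t^{-\nu(\gamma)}f_{\gamma(t)}\to F_\gamma\ \text{ locally uniformly in }\mathbb D,\qquad\text{where }\operatorname{ord}F_\gamma=\delta(\gamma).\tag{3}$$

Since $f\not\equiv0$, every $x\in V$ is the centre of a noncentral arc, for example a suitable line. By the Noetherian property, there is an $N$ such that the germs at $x$ of all the $a_k$ lie in the ideal generated by $a_0,\dots,a_N$. Then $\delta(\gamma)\le N$ for every noncentral arc centred at $x$. So $\delta(\gamma)$ has a finite maximum over these arcs, which we denote by $m(x)$.

**Lemma 2.** *Every $x\in U$ has a neighbourhood on which $|a_k|\le c\,\|a_k\|\,A_{m(x)}$ for all $k$, with $c$ independent of $k$.*

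*Proof.* Put $N=m(x)$. Let $E$ be the closed linear span of the $a_k$ in the Banach space of bounded holomorphic functions on $U$. Uniform convergence implies convergence of Taylor coefficients. Hence, for every arc $\gamma$ centred at $x$,
$$\operatorname{ord}(g\circ\gamma)\ge\nu(\gamma)\qquad(g\in E).\tag{4}$$
For $s=1,2,\dots$ put
$$W_s=\{\lambda\in U:|\lambda-x|<1/s\},\qquad E_s=\{g\in E:\ |g|\le sA_N\text{ on }W_s\}.$$

*Step 1: the sets $E_s$ cover $E$.* Suppose that $g\in E$ lies in no $E_s$. Then there are points $\lambda_s\to x$ with $|g(\lambda_s)|>sA_N(\lambda_s)$. Thus $g(\lambda_s)\ne0$, and $a_j(\lambda_s)/g(\lambda_s)\to0$ for $j\le N$. So $(x,0)$ lies in the closure of
$$\{(\lambda,\xi)\in U\times\mathbb C^{N+1}:\ a_j(\lambda)=\xi_j\,g(\lambda)\ \ (0\le j\le N),\ \ g(\lambda)\ne0\}.$$
Lemma 1 gives an arc $(\gamma(t),\xi(t))$ centred at $(x,0)$ with $a_j\circ\gamma=\xi_j\cdot(g\circ\gamma)$ and $g\circ\gamma\not\equiv0$. By (4), $\gamma$ is noncentral. Since $\xi_j(0)=0$,
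$$\operatorname{ord}(a_j\circ\gamma)>\operatorname{ord}(g\circ\gamma)\ge\nu(\gamma)\qquad(0\le j\le N).$$
Hence $\delta(\gamma)>N=m(x)$, a contradiction.

*Step 2: uniformity.* The sets $E_s$ are closed. By Baire's theorem, some $E_s$ contains a closed ball of $E$, with centre $g_0$ and radius $\varepsilon>0$, say. If $g\in E$ and $\|g\|\le\varepsilon$, then on $W_s$
$$|g|\le|g_0+g|+|g_0|\le2sA_N .$$
By homogeneity, $|g|\le(2s/\varepsilon)\|g\|A_N$ on $W_s$ for every $g\in E$. Take $g=a_k$. ∎

Cover $K$ by finitely many of these neighbourhoods, belonging to points $x_1,\dots,x_q\in K$. Let $m=\max_jm(x_j)$, and fix a noncentral arc $\gamma_*$ centred in $K$ with $\delta(\gamma_*)=m$. We claim that for all large $i$,
$$m\le D_i\le N_i\le m.\tag{5}$$

*First inequality.* For small $\varepsilon>0$, the map $\phi(w)=\gamma_*(\varepsilon w)$ sends $\overline{\mathbb D}$ into $O_i$. The function $a_m\circ\phi$ has smaller order than every $a_j\circ\phi$ with $j<m$, so it is not in the ideal they generate. Thus $d(\phi)\ge m$.

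*Second inequality.* Suppose that (1) holds, and let $\phi:\mathbb D\to O_i$ be holomorphic near $\overline{\mathbb D}$. Each $b_k=a_k\circ\phi$ is holomorphic near $\overline{\mathbb D}$, so it is a polynomial times a unit of $\mathcal O(\mathbb D)$. By Euclid's algorithm, the ideal $(b_0,\dots,b_N)$ of $\mathcal O(\mathbb D)$ is generated by one polynomial $b$. If $b=0$, all $b_k$ vanish by (1). Otherwise (1) shows that every $b_k/b$ is locally bounded, hence holomorphic, in $\mathbb D$. In both cases $d(\phi)\le N$.

*Third inequality.* The compact sets $\overline{O_i}$ decrease to $K$, so for large $i$ our finitely many neighbourhoods cover $O_i$. Since $A_{m(x_j)}\le A_m$, inequality (1) holds with $N=m$.

By (5), $\mu=m$, and $N_i=\mu$ for all large $i$. This proves (A). ∎

We have also found an arc $\gamma_*$, centred in $K$, whose limit function $F_*=F_{\gamma_*}$ in (3) has a zero of order exactly $\mu$ at $0$.

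## 4. Proof of (B)

**Lemma 3.** *Let $P\ne0$ be a polynomial of degree at most $\mu$, and let $A$ be the largest modulus of its coefficients. Every interval $J\subset(0,1)$ of length $L>0$ contains a number $\rho$ such that $|P(z)|\ge A\,(L/(6e))^\mu$ on $|z|=\rho$.*

*Proof.* Write $P=b\prod_j(z-\zeta_j)$, so that $A\le|b|\prod_j(1+|\zeta_j|)$. Let $|z|=\rho<1$ and put $s_j=\big|\rho-|\zeta_j|\big|$. Then $|z-\zeta_j|\ge s_j$ and $1+|\zeta_j|\le2+s_j$. Hence
$$\frac{|P(z)|}{A}\ge\prod_j\frac{s_j}{2+s_j}\ge\prod_j\frac{\min(1,s_j)}3 .$$
The mean of $\log\min(1,s_j)$ over $\rho\in J$ is smallest when $|\zeta_j|$ is the midpoint of $J$. It is therefore at least
$$\frac1L\int_{-L/2}^{L/2}\log|s|\,ds=\log\frac L{2e}.$$
So the logarithm of the last product has mean at least $(\deg P)\log\frac L{6e}\ge\mu\log\frac L{6e}$. Choose $\rho\in J$ at which it is at least its mean. ∎

*Proof of (B1).* Fix $\lambda\in O_i$ and put $A=A_\mu(\lambda)$. If $A=0$, then $f_\lambda=P_\lambda=0$ by (1), and there is nothing to prove. Assume $A>0$.

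Apply Lemma 3 to $P_\lambda$ on the intervals $(r/2,r)$ and $(r,3r/2)$, obtaining $\rho_1$ and $\rho_2$. Let $\rho$ be either one. Then $L=r/2>\rho/3$, and $18e<49$, so $L/(6e)>\rho/49$. Also $\rho<3R_*/2$, which says that $49^\mu cM\rho<1-\rho$. Therefore, by (1), on the circle $|z|=\rho$,
$$|f_\lambda-P_\lambda|\le cMA\,\frac{\rho^{\mu+1}}{1-\rho}<A\Big(\frac\rho{49}\Big)^\mu\le|P_\lambda|.$$
Rouché's theorem gives $\mathcal N_\rho(f_\lambda)=\mathcal N_\rho(P_\lambda)$. Hence
$$\mathcal N_{r/2}(P_\lambda)\le\mathcal N_{\rho_1}(f_\lambda)\le\mathcal N_r(f_\lambda)\le\mathcal N_{\rho_2}(f_\lambda)\le\mathcal N_{3r/2}(P_\lambda)\le\mu.\qquad∎$$

*Proof of (B2).* Take $\lambda=\gamma_*(t)$ with $t\ne0$ small. Then $\lambda\in O_i$. By (3) and Hurwitz's theorem, $f_\lambda\not\equiv0$ and $f_\lambda$ has at least $\operatorname{ord}F_*=\mu$ zeros in $|z|<r$. By (B1), $\mathcal N_r(f_\lambda)=\mu$. ∎

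## 5. Proof of (C)

*Upper bound.* Cauchy's inequality on $|z|=1/2$ gives $\|a_k\|\le C2^k$. Let $\lambda\in O_i$ with $f_\lambda\not\equiv0$, and let $r\le1/4$. Cauchy's inequality also gives $|P_\lambda|_r\ge A_\mu(\lambda)r^\mu$. So by (1),
$$|f_\lambda-P_\lambda|_r\le C'A_\mu(\lambda)\,r^{\mu+1}\le C'r\,|P_\lambda|_r,$$
with $C'$ independent of $\lambda$ and $r$. Thus $\log|f_\lambda|_r=\log|P_\lambda|_r+O(r)$ as $r\to0$, uniformly in $\lambda$.

The maximum principle for the polynomial $w^\mu P_\lambda(1/w)$ gives $|P_\lambda|_r\le e^\mu|P_\lambda|_{r/e}$. Hence the supremum in (C) is at most $\mu+O(r)$.

*Lower bound.* Fix $r$, take $\lambda=\gamma_*(t)$, and let $t\to0$. By (3), the supremum is at least $\log\big(|F_*|_r/|F_*|_{r/e}\big)$. As $r\to0$, this tends to $\operatorname{ord}F_*=\mu$. ∎
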